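\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Local time-stepping of every order without order reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A technique is described to integrate linear wave equations on locally refined meshes with explicit methods of any even order $2k$, with a stepsize which is limited only by the coarse cells. That stepsize can be any fixed fraction, smaller than one, of the stability limit of the coarse part. The methods conserve a discrete energy, and their extra work is confined to the fine cells and a fixed number of layers around them. The error is proved to be $O(\tau^{2k}+\varepsilon_h)$, where $\tau$ is the stepsize and $\varepsilon_h$ is the error of the elliptic projection. The constants do not depend on the size, number or position of the fine cells. Source terms and time-dependent boundary values are allowed, and a locally implicit version is also covered. To our knowledge, such bounds were previously available for explicit local time-stepping only with order two.
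\end{abstract}

\section{Introduction}

Explicit two-step methods are a standard choice for linear wave equations when the mass matrix is block diagonal. Their weak point is local mesh refinement, since a few small cells then dictate the stepsize everywhere. Local time-stepping methods take small steps only around those cells, and locally implicit methods solve a linear system there. In both cases one wants a stability (CFL) condition which involves only the coarse cells, and error constants which do not grow when the fine cells shrink.

Explicit local time-stepping schemes of arbitrary formal order go back to Diaz and Grote \cite{DG}. Schemes of Runge--Kutta type are given in \cite{GMM}, and an energy-conserving locally implicit scheme of order four in \cite{CI1}. The uniform convergence theory, however, has concerned order two. For the leapfrog scheme of \cite{DG}, convergence was proved in \cite{GMS1} under a CFL condition which involves the finest cells. Stabilized variants were then shown to converge under a coarse CFL condition by Grote, Michel and Sauter \cite{GMS2} and by Carle and Hochbruck \cite{CH1,CH2}. These are the results closest to ours; see also \cite{CI2} and, for a locally implicit method, \cite{HS}. High order with local steps can be proved for space-time Galerkin methods on tent meshes \cite{FR,MR}, but those solve a linear system on every tent and are dissipative. The restriction from the fine cells can also be removed by changing the finite element space \cite{PS}.

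As far as we know, the following question has remained open, even for order four. Given the space discretization, is there an explicit local time-stepping method of order higher than two which is stable under a coarse CFL condition and keeps its order uniformly in the refinement? Apart from stability, the difficulty is that splitting the unknowns into two groups creates an artificial boundary, and this can reduce the order \cite{DLM,V}.

We answer the question affirmatively for every even order. The starting point is the technique with which Cano and Moreta \cite{CM}, following \cite{ACR}, avoid order reduction in exponential quadrature rules. Let $A_0$ be a differential operator $A$ with homogeneous boundary conditions. They replace $\varphi_j(\tau A_0)y$ by
\begin{equation}
\sum_{l=0}^{p-1}\frac{\tau^l}{(l+j)!}A^ly+\tau^p\varphi_{p+j}(\tau A_0)A^py. \label{cm}
\end{equation}
Here $A_0$ acts only on a remainder which is already small, so it does no harm that $y$ violates its boundary conditions. The powers of $A$ are then related to time derivatives through the equation. For recent corrections of splitting methods at a physical boundary, see \cite{AC,BHV}.

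We apply this idea at the interface between the refined region and the rest of the mesh. The local steps are taken with homogeneous interface conditions, and they act only on the $2k$-th time derivative, which is calculated from the equation with the full operator. Formula (\ref{cm}) does not provide stability in this setting, because the interface values are not data. We obtain it by making the correction symmetric, and by comparing the local solver with a power of the full operator.

Section 2 states the problem and the hypotheses on the space discretization. Section 3 recalls the method of order $2k$ with a single stepsize. Section 4 gives the new methods and studies their stability (Theorem \ref{thstab}), local error (Theorem \ref{thloc}) and global error (Theorem \ref{thglob}). Section 5 contains examples and the limits of the analysis.

\section{Preliminaries}

In a real Hilbert space $X$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, we consider
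\begin{equation}
\begin{array}{rcl}
u''(t)+Au(t)&=&f(t),\quad 0\le t\le T,\\
u(0)&=&u_0,\quad u'(0)=v_0,\\
\partial u(t)&=&g(t),
\end{array}\label{ibvp}
\end{equation}
where $A:D(A)\subset X\to X$ and the boundary operator $\partial:D(A)\to Y$ are linear. Let $X_h\subset X$ be a finite-dimensional subspace and $P_h$ the orthogonal projection onto it. The space discretization is
\begin{equation}
u_h''+A_hu_h=f_h,\qquad f_h=P_hf+C_hg. \label{semi}
\end{equation}
The linear map $C_h:Y\to X_h$ carries the boundary values, and no bound is assumed for it. Our hypotheses are these:
\begin{enumerate}
\item[(H1)] $A_h$ is self-adjoint and positive semidefinite on $X_h$.
\item[(H2)] $X_h$ is an orthogonal sum of subspaces, called cells, and a nonempty set $\mathcal F$ of them has been marked as fine.
\item[(H3)] Let the elliptic projection $R_h$ be defined by
$$(I+A_h)R_hv=P_h(v+Av)+C_h\partial v.$$
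There are a normed space $Z\subset D(A)$ and a number $\varepsilon_h\le1$ such that $\|v\|\le\|v\|_Z$ and $\|v-R_hv\|\le\varepsilon_h\|v\|_Z$ for $v\in Z$.
\end{enumerate}
Two cells are neighbours if the corresponding block of $A_h$ is not zero. This defines a graph distance. We denote by $\chi_j$ the orthogonal projection onto the cells at distance at most $j$ from $\mathcal F$, and we take numbers
$$
\Lambda_c\ge\|(I-\chi_0)A_h(I-\chi_0)\|,\qquad \Lambda_f\ge\|A_h\|.
$$
Thus $\Lambda_c$ measures the stiffness of the coarse cells. The quotient $\Lambda_f/\Lambda_c$ may be arbitrarily large.

Throughout, $k\ge2$ is an integer, $m=2k-1$, $0<\tau\le1$ and $t_n=n\tau$. We also fix $\theta\in(0,1)$ and distinct nodes $c_1,\dots,c_{2k+2}\in[0,1]$. The constant $C$ and those in Landau notation depend only on $k$, $\theta$ and the nodes. Inequalities between self-adjoint operators refer to their quadratic forms, and $\|\cdot\|_\infty$ is the supremum of the norm over $[0,T]$.

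\section{Classical approach: A single stepsize for all the cells}

Let $\pi_n$ denote polynomial interpolation at the points $t_n+c_i\tau$. For a scaling parameter $\lambda>0$, we put $a=\tau\sqrt\lambda$ and, at step $n$,
\begin{equation}
S=\frac{A_h}{\lambda},\qquad F_j=\lambda^{-1-j/2}(\pi_nf_h)^{(j)}(t_n),\qquad D_j(v)=-Sv+F_j,\quad j\ge0. \label{Dj}
\end{equation}
Up to scaling, $D_j$ is the rule by which (\ref{semi}) gives the time derivative of order $j+2$ from that of order $j$. The modified equation method of order $2k$ \cite{GJ,SB} calculates $V_0=u^n$ and $V_{j+2}=D_j(V_j)$, and then
\begin{equation}
u^{n+1}=2u^n-u^{n-1}+2\sum_{j=1}^k\frac{a^{2j}}{(2j)!}V_{2j},\qquad n\ge1. \label{step}
\end{equation}
For $n=0$ it starts from $V_0=u^0$ and $V_1=\lambda^{-1/2}v^0$, where $v^0$ approximates the initial velocity, and sets
\begin{equation}
u^1=\sum_{j=0}^{2k}\frac{a^j}{j!}V_j. \label{first}
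\end{equation}
When $f_h=0$, (\ref{step}) reads $u^{n+1}=2q_k(\tau^2A_h)u^n-u^{n-1}$, with
$$q_k(x)=\sum_{j=0}^k\frac{(-x)^j}{(2j)!}.$$
Let $x_k>0$ be the largest number such that $|q_k|\le1$ on $[0,x_k]$; for instance, $x_2=12$. The CFL condition of the method is $\tau^2\|A_h\|\le x_k$, because of the following standard fact.

\begin{lemma}\label{lemrec}
Let $Q$ be self-adjoint with $\|Q\|\le1$. If $e^1=Qe^0+d^0$ and $e^{n+1}=2Qe^n-e^{n-1}+d^n$ for $n\ge1$, then
$$\|e^n\|\le\|e^0\|+\sum_{j=0}^{n-1}(n-j)\|d^j\|.$$
\end{lemma}
\begin{proof}
On an eigenspace of $Q$ with eigenvalue $\cos\phi$,
$$e^n=\cos(n\phi)\,e^0+\sum_{j=0}^{n-1}\frac{\sin((n-j)\phi)}{\sin\phi}\,d^j.$$
The quotient, extended by continuity, has modulus at most $n-j$.
\end{proof}

The second-order methods of \cite{CH1,DG,GMS2} can be written as the leapfrog method with $S$ replaced by $S-S\Psi S$, where $\Psi$ is a function of the fine block of $S$. For higher order, this perturbation must be made smaller. Powers of the fine block are not suitable for that, since a smooth solution does not vanish at the interface. We will use powers of $S$ itself, as (\ref{cm}) suggests.

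\section{Suggested approach: Local steps on the remainder only}

We define the patch by $\chi=\chi_{2k-2}$ and $X_0=\chi X_h$, and we consider these operators on $X_0$:
$$
S_0=\chi S\chi,\qquad N=\chi S^m\chi,\qquad W=(I+S_0)^{2k-2}.
$$
Operators on $X_0$, and their inverses when they exist, are extended by zero to $X_h$. Notice that $S_0$ corresponds to homogeneous conditions at the border of the patch.

The local steps are as follows. Let $\mu=1+\Lambda_f/\lambda$ and $s=\lceil\sqrt{2\mu}\,\rceil$. For $y\in X_0$, we calculate
\begin{equation}
z_0=z_1=0,\qquad z_{j+1}=2z_j-z_{j-1}+\frac4\mu\big(j^2y-(I+S_0)z_j\big),\quad 1\le j<s, \label{local}
\end{equation}
and we put $Ly=z_s/s^2$. This is the leapfrog method for the operator $\lambda+\chi A_h\chi$ on the patch, with the small stepsize $2/\sqrt{\lambda+\Lambda_f}$.

We will use the constants
$$
\kappa=2^k+1,\qquad \alpha=\frac{1-\theta}{4^k\kappa^2},\qquad C_1=m2^m+1,
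$$
and the operator $K=N+\alpha W$. Let $J$ be the least positive integer such that $C_1\big(C_1/(C_1+\alpha)\big)^{J-1}\le\alpha$. It depends only on $k$ and $\theta$. The method has three versions, each given by an operator $\Psi$ on $X_0$ and a number $\beta$:
\begin{enumerate}
\item[(a)] Explicit: $\Psi=L^m$ and $\beta=4k$.
\item[(b)] Explicit, with nearly the full coarse stepsize: $\Psi=\Psi_J$ and $\beta=1$, where
$$\Psi_1=L^m,\qquad\Psi_{j+1}=\Psi_j+L^m(I-K\Psi_j).$$
\item[(c)] Locally implicit: $\Psi=K^{-1}$ and $\beta=1$.
\end{enumerate}
In each version we take $\lambda=x_k/(\beta\tau^2)$, so that $a^2=x_k/\beta$ is a constant. From now on we assume the coarse CFL condition
\begin{equation}
\tau^2\Lambda_c\le\theta\,\frac{x_k}{\beta},\qquad\mbox{that is,}\qquad\Lambda_c\le\theta\lambda. \label{cfl}
\end{equation}

The suggested method is (\ref{step})--(\ref{first}) with
\begin{equation}
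V_{j+2}=\widetilde D_j(V_j),\qquad
\widetilde D_j(v)=D_j(v)+(-1)^kS^k\Psi\,\big(D_{j+2k-2}\circ\dots\circ D_{j+2}\circ D_j\big)(v). \label{method}
\end{equation}
The argument of $\Psi$ is the scaled time derivative of order $j+2k$, as given by the equation. All the affine maps $\widetilde D_j$ have the linear part $-\widetilde S$, where
\begin{equation}
\widetilde S=S-S^k\Psi S^k. \label{St}
\end{equation}

\begin{remark}\label{cost}
Each step (\ref{step}) needs $k$ products with $A_h$ on the whole mesh, as the classical method does. The correction in (\ref{method}) involves only the cells at distance at most $3k-2$ from $\mathcal F$. In versions (a) and (b) it needs $O(s)=O(1+\tau\sqrt{\Lambda_f})$ products on those cells, and no linear system is solved. This growth is the natural one. By Markov's inequality, a polynomial $1-x/2+\cdots$ which is bounded by one on $[0,\tau^2\Lambda_f]$ has degree at least $\tau\sqrt{\Lambda_f}/2$.
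\end{remark}

\subsection{Stability}

The first lemma shows that truncating $S$ at the border of the patch produces errors which only see the coarse cells.

\begin{lemma}\label{lempatch}
The following bounds hold:
\begin{enumerate}
\item[(i)] $\|N-S_0^m\|\le\theta$.
\item[(ii)] $S-S_0\le I$, and $E=S^k\chi-S_0^k$ satisfies $\|E\|\le2$.
\item[(iii)] For $y\in X_0$,
$$\|(I+S)^{k-1}y\|\le\kappa\|W^{1/2}y\|,\qquad\|(I+S)^{1-k}y\|\le\kappa\|W^{-1/2}y\|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar S=(I-\chi_0)S(I-\chi_0)$ and $\bar S_0=\chi\bar S\chi$. By (\ref{cfl}), both lie between $0$ and $\theta I$.

Each block of $S^j$ is a sum over walks of $j$ steps in the graph of cells, where a step may also stay at the same cell. Hence $S^j\chi-S_0^j\chi$ is the sum over the walks which start in the patch and visit some cell outside it. Likewise, $\bar S^j\chi-\bar S_0^j\chi$ is the sum over those among them which avoid $\mathcal F$. A walk which visits both $\mathcal F$ and the exterior of the patch has at least $2k-1$ steps. It has at least $2k$ steps if both its ends are in the patch. Therefore, for every polynomial $p$ of degree at most $2k-2$,
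\begin{equation}
p(S)\chi-p(S_0)\chi=p(\bar S)\chi-p(\bar S_0)\chi, \label{walk}
\end{equation}
and also $N-S_0^m=\chi\bar S^m\chi-\bar S_0^m$. The last expression is a difference of two operators between $0$ and $\theta I$, which gives (i).

No cell outside the patch is a neighbour of a fine cell, so $S-S_0=\bar S-\bar S_0\le I$. The bound for $E$ follows from (\ref{walk}), since $k\le2k-2$.

Finally, (\ref{walk}) gives $(I+S)^{k-1}\chi=W^{1/2}+E'$ with $\|E'\|\le2^k$. As $W\ge I$ on $X_0$, the first bound in (iii) follows. For the second, put $z=W^{-1/2}y$. Then $y=(I+S)^{k-1}z-E'z$, so $(I+S)^{1-k}y=z-(I+S)^{1-k}E'z$.
\end{proof}

Next we compare the local solver with $N$.

\begin{lemma}\label{lemB}
The operator $\Psi$ is self-adjoint and positive definite on $X_0$, and $B=\Psi^{-1}-N$ satisfies $B\ge\alpha W$. In versions (b) and (c), also $B\le2\alpha W$.
\end{lemma}
\begin{proof}
Let $y$ be an eigenvector of $S_0$ with eigenvalue $t\in[0,\mu-1]$, and write $\sin^2\phi=(1+t)/\mu$. Substitution shows that the solution of (\ref{local}) is
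$$z_j=\frac1{1+t}\Big(j^2-\frac{\sin^2j\phi}{\sin^2\phi}\Big)y.$$
Thus $Ly=(1-\omega)y/(1+t)$, where
$$0\le\omega=\frac{\sin^2s\phi}{s^2\sin^2\phi}\le\frac{\mu}{s^2(1+t)}\le\frac1{2(1+t)}.$$
It follows that
\begin{equation}
Ly=\frac{y}{t+b},\qquad b=1+\frac{(1+t)\omega}{1-\omega}\in[1,2]. \label{Lb}
\end{equation}
For $b\in[1,2]$ we have $(1+t)^{m-1}\le(t+b)^m-t^m\le m2^m(1+t)^{m-1}$. Together with Lemma \ref{lempatch} (i) and $W\ge I$, this yields
\begin{equation}
(1-\theta)W\le L^{-m}-N\le C_1W. \label{Lm}
\end{equation}
As $\alpha\le1-\theta$, version (a) is proved. In version (c), $B=\alpha W$.

For version (b), let $\Delta=L^{-m}-K$. By (\ref{Lm}), $0\le\Delta\le C_1W\le(C_1/\alpha)K$. Take an eigenvector of $K^{-1/2}\Delta K^{-1/2}$ with eigenvalue $\nu\in[0,C_1/\alpha]$, and put $\rho=\nu/(1+\nu)$. By induction, $K^{1/2}\Psi_jK^{1/2}$ acts on it as multiplication by $1-\rho^j$. Hence $\Psi_J$ is self-adjoint and positive definite, and $K^{-1/2}(\Psi_J^{-1}-K)K^{-1/2}$ acts as multiplication by
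$$\frac{\rho^J}{1-\rho^J}\le\frac{\rho^J}{1-\rho}=\nu\rho^{J-1}.$$
Since $\rho\le C_1/(C_1+\alpha)$, the choice of $J$ gives
$$0\le\Psi_J^{-1}-K\le\Big(\frac{C_1}{C_1+\alpha}\Big)^{J-1}\Delta\le\alpha W.$$
\end{proof}

\begin{theorem}\label{thstab}
Under (H1), (H2) and (\ref{cfl}), in the three versions,
$$0\le\widetilde S\le\beta I.$$
\end{theorem}
\begin{proof}
Let $M=I+S^{k-1/2}B^{-1}S^{k-1/2}$. Since $\Psi=(N+B)^{-1}$ and $N=\chi S^{2k-1}\chi$, the Woodbury identity gives $M^{-1}=I-S^{k-1/2}\Psi S^{k-1/2}$. Therefore
\begin{equation}
\widetilde S=S^{1/2}M^{-1}S^{1/2}\ge0. \label{wood}
\end{equation}

For the upper bound in version (a), we substitute $S^k\chi=S_0^k+E$ in (\ref{St}):
$$
\widetilde S=(S-S_0)+(S_0-S_0^{2k}L^m)-EL^mS_0^k-S_0^kL^mE^*-EL^mE^*.
$$
The first term is at most $I$, and $EL^mE^*\ge0$. By (\ref{Lb}), the eigenvalues of the second term satisfy
$$t\Big(1-\Big(\frac t{t+b}\Big)^m\Big)\le\frac{mbt}{t+b}\le2m.$$
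Moreover, $\|L^mS_0^k\|\le\sup_{t\ge0}t^k(1+t)^{1-2k}\le1/4$ and $\|E\|\le2$. Hence $\widetilde S\le(1+2m+1)I=4kI$.

In versions (b) and (c), it suffices to prove $S\le M$. Indeed, then $\|S^{1/2}M^{-1/2}\|\le1$, and (\ref{wood}) gives $\widetilde S\le I$. Consider
$$\gamma(t)=(1-t)\max(1,t)^{-m},\qquad t\ge0.$$
Looking separately at $t\le1$ and $t>1$, we find
\begin{equation}
t^m\gamma(t)\le1-t\le\gamma(t),\qquad|\gamma(t)|\le\min\{1,\,4^{k-1}(1+t)^{2-2k}\}. \label{gamma}
\end{equation}
For $v\in X_h$, put $y=S^{k-1/2}v$, $y_f=\chi y$ and $y_c=y-y_f$. The first inequality in (\ref{gamma}) and Lemma \ref{lemB} give
\begin{equation}
\langle(M-S)v,v\rangle\ge\langle\gamma(S)y,y\rangle+\frac1{2\alpha}\|W^{-1/2}y_f\|^2. \label{MS}
\end{equation}
As $y_c$ vanishes on the fine cells, (\ref{cfl}) and (\ref{gamma}) imply
$$\langle\gamma(S)y_c,y_c\rangle\ge\langle(I-S)y_c,y_c\rangle\ge(1-\theta)\|y_c\|^2.$$
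Let $\xi=\||\gamma(S)|^{1/2}y_f\|$. Since $|\gamma|\le1$,
$$
\langle\gamma(S)y,y\rangle\ge(1-\theta)\|y_c\|^2-2\|y_c\|\xi-\xi^2\ge-\frac{2\xi^2}{1-\theta}.
$$
On the other hand, (\ref{gamma}) and Lemma \ref{lempatch} (iii) give $\xi^2\le4^{k-1}\kappa^2\|W^{-1/2}y_f\|^2$. By the definition of $\alpha$, the right-hand side of (\ref{MS}) is then nonnegative.
\end{proof}

\begin{corollary}\label{corstab}
The operator $Q=q_k(a^2\widetilde S)$ is self-adjoint and $\|Q\|\le1$. When $f_h=0$, the method satisfies
\begin{equation}
u^1=Qu^0+\tau Q_1v^0,\qquad u^{n+1}=2Qu^n-u^{n-1},\qquad\|Q_1\|\le C. \label{hom}
\end{equation}
In that case $\|u^n\|\le\|u^0\|+Ct_n\|v^0\|$, and the nonnegative energy
$$
\langle(I+Q)(u^{n+1}-u^n),u^{n+1}-u^n\rangle+\langle(I-Q)(u^{n+1}+u^n),u^{n+1}+u^n\rangle
$$
does not depend on $n$.
\end{corollary}
\begin{proof}
By Theorem \ref{thstab}, $0\le a^2\widetilde S\le x_kI$. This bounds $Q$ and $Q_1=\sum_{j=0}^{k-1}(-a^2\widetilde S)^j/(2j+1)!$. The bound for $u^n$ comes from Lemma \ref{lemrec}. The energy is twice $\|u^{n+1}\|^2+\|u^n\|^2-2\langle Qu^{n+1},u^n\rangle$. This quantity is conserved, as is seen by taking the inner product of $u^{n+1}+u^{n-1}=2Qu^n$ with $u^{n+1}-u^{n-1}$.
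\end{proof}

\subsection{Local error}

Although $\|S\|$ is not bounded, the products which appear in the error are.

\begin{lemma}\label{lemG}
The operator $G=S^{k-1}B^{-1}$ satisfies
$$S^k\Psi=\widetilde SG,\qquad\|GS^j\|\le\kappa^2/\alpha,\quad0\le j\le k-1.$$
\end{lemma}
\begin{proof}
By (\ref{St}), $\widetilde SS^{k-1}\chi=S^k(\chi-\Psi N)=S^k\Psi B$, which gives the identity. For the bound, write
$$GS^j=(S^{k-1}W^{-1/2})\,(W^{1/2}B^{-1}W^{1/2})\,(S^jW^{-1/2})^*.$$
The outer factors have norm at most $\kappa$, by Lemma \ref{lempatch} (iii). The middle one has norm at most $1/\alpha$, by Lemma \ref{lemB}.
\end{proof}

We measure the local error with respect to an arbitrary $w\in C^{2k+2}([0,T],X_h)$, which will later be $R_hu$. We put
\begin{equation}
r=w''+A_hw-f_h,\qquad\eta=\|r\|_\infty+\tau^{2k}\max_{2k\le j\le2k+2}\|w^{(j)}\|_\infty, \label{eta}
\end{equation}
and
$$\hat w=w+(-\lambda)^{-k}Gw^{(2k)}.$$
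By Lemma \ref{lemG}, $\hat w-w=O(\eta)$. This shift absorbs the leading part of the defect. It plays the role of the summation by parts which is used at order two in \cite{CH1,HS}.

Let $\bar u^1$ be the result of the first step from $u^0=\hat w(0)$ and $v^0=w'(0)$. For $n\ge1$, let $\bar u^{n+1}$ be the result of one step from $u^n=\hat w(t_n)$ and $u^{n-1}=\hat w(t_{n-1})$. The local error is $\rho_n=\hat w(t_{n+1})-\bar u^{n+1}$.

\begin{theorem}\label{thloc}
Under (H1), (H2) and (\ref{cfl}), whenever $t_{n+1}\le T$,
\begin{enumerate}
\item[(i)] $\rho_n=O(\tau^2\eta)$ for $n\ge1$,
\item[(ii)] $\rho_0=O(\tau\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $n\ge0$ and put $U_j=\lambda^{-j/2}(\pi_nw)^{(j)}(t_n)$. Let $w_1$ be the remainder of the Taylor expansion of $w$ of degree $2k+1$ at $t_n$. On $[t_n,t_{n+1}]$ we have $w_1=O(\tau^2\eta)$ and $w_1''=O(\eta)$. Now $\pi_n$ reproduces polynomials of degree $2k+1$, it satisfies $\|(\pi_nz)^{(j)}\|\le C\tau^{-j}\max_i\|z(t_n+c_i\tau)\|$ on that interval, and $\lambda^{-1/2}=\tau/a$. Therefore
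\begin{equation}
U_j=\lambda^{-j/2}w^{(j)}(t_n)+O(\tau^2\eta)\quad(j\le2k+1),\qquad U_j=0\quad(j\ge2k+2). \label{Uj}
\end{equation}

By (\ref{eta}), $\pi_nf_h=\pi_n(w'')+A_h\pi_nw-\pi_nr$. When this is inserted in (\ref{Dj}), the terms containing $A_h$ cancel. We obtain $D_j(U_j)=U_{j+2}+\delta_j$, with
$$
\delta_j=\lambda^{-1-j/2}\big(\pi_n(w_1'')-(\pi_nw_1)''-\pi_nr\big)^{(j)}(t_n)=O(\tau^2\eta).
$$
Iterating this relation,
$$
(D_{j+2k-2}\circ\dots\circ D_j)(U_j)=U_{j+2k}+\sum_{i=0}^{k-1}(-S)^{k-1-i}\delta_{j+2i}.
$$
In (\ref{method}) this expression is multiplied by $S^k\Psi=\widetilde SG$. By Theorem \ref{thstab} and Lemma \ref{lemG}, the sum then contributes $O(\tau^2\eta)$. Hence
$$\widetilde D_j(U_j)=U_{j+2}+(-1)^k\widetilde SGU_{j+2k}+O(\tau^2\eta).$$
As the linear part of $\widetilde D_j$ is $-\widetilde S$, this is the same as
\begin{equation}
\widetilde D_j\big(U_j+(-1)^kGU_{j+2k}\big)=U_{j+2}+O(\tau^2\eta). \label{key}
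\end{equation}

By (\ref{Uj}), $V_0=\hat w(t_n)=U_0+(-1)^kGU_{2k}+O(\tau^2\eta)$, and $U_{j+2k}=0$ for $j\ge2$. Using (\ref{key}) successively, together with $\|\widetilde S\|\le\beta$, we get
\begin{equation}
a^{2j}V_{2j}=\tau^{2j}w^{(2j)}(t_n)+O(\tau^2\eta),\qquad1\le j\le k. \label{even}
\end{equation}
For $n\ge1$, Taylor's formula now shows that the last term in (\ref{step}) equals
$$w(t_{n+1})-2w(t_n)+w(t_{n-1})+O(\tau^2\eta).$$
The second difference of $\hat w-w$ is also $O(\tau^2\eta)$, and (i) follows.

For $n=0$ we have $U_{2k+1}=O(\tau\eta)$, so that
$$V_1=\lambda^{-1/2}w'(0)=U_1+(-1)^kGU_{2k+1}+O(\tau\eta).$$
Then (\ref{key}) gives $a^jV_j=\tau^jw^{(j)}(0)+O(\tau\eta)$ for odd $j<2k$. With (\ref{even}) and (\ref{first}),
$$\bar u^1=\hat w(0)+w(\tau)-w(0)+O(\tau\eta).$$
Since $\hat w-w$ changes by $O(\tau\eta)$ over one step, (ii) follows.
\end{proof}

\subsection{Global error}

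We can now state the main result.

\begin{theorem}\label{thglob}
Let $k\ge2$ and $0<\theta<1$. Assume (H1), (H2) and (\ref{cfl}), and let $u^n$ be given by any of the three versions of the suggested method. Then, for $t_n\le T$:
\begin{enumerate}
\item[(i)] For every $w\in C^{2k+2}([0,T],X_h)$, with $\eta$ as in (\ref{eta}),
$$\|w(t_n)-u^n\|\le\|w(0)-u^0\|+Ct_n\|w'(0)-v^0\|+C(1+t_n^2)\,\eta.$$
\item[(ii)] If (H3) holds, (\ref{ibvp}) has a solution $u\in C^{2k+2}([0,T],Z)$, $u^0=P_hu_0$ and $v^0=P_hv_0$, then
$$\|u(t_n)-u^n\|\le C(1+t_n^2)\,(\tau^{2k}+\varepsilon_h)\,\|u\|_{C^{2k+2}([0,T],Z)}.$$
\end{enumerate}
The constant $C$ depends only on $k$, $\theta$ and the nodes $c_i$.
\end{theorem}
\begin{proof}
Let $e^n=\hat w(t_n)-u^n$. The method is affine and its linear part is (\ref{hom}). Hence
$$
e^1=Qe^0+\tau Q_1(w'(0)-v^0)+\rho_0,\qquad e^{n+1}=2Qe^n-e^{n-1}+\rho_n.
$$
Lemma \ref{lemrec}, Corollary \ref{corstab} and Theorem \ref{thloc} give
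$$\|e^n\|\le\|e^0\|+Ct_n\|w'(0)-v^0\|+C(t_n+t_n^2)\eta.$$
As $\hat w-w=O(\eta)$, (i) follows.

For (ii), take $w=R_hu$. By (H3), $\|R_hv\|\le2\|v\|_Z$, which bounds the derivatives of $w$. The definition of $R_h$ and (\ref{ibvp}) give
$$
r=R_hu''-R_hu+P_h(u+Au-f)=(R_h-P_h)(u''-u).
$$
Moreover, $\|(R_h-P_h)v\|=\|P_h(R_hv-v)\|\le\varepsilon_h\|v\|_Z$ for $v\in Z$. This bounds $r$ and the two initial errors in (i). Adding $\|u(t_n)-R_hu(t_n)\|\le\varepsilon_h\|u(t_n)\|_Z$ completes the proof.
\end{proof}

\begin{remark}
No bound on $A^ju$ for $j\ge2$, on $A_h^jR_hu$ or on $f_h$ has been used. In particular, nonzero boundary values cause no order reduction. The space $Z$ may also contain functions with corner singularities, provided the mesh approximates them as (H3) requires.
\end{remark}

\section{Examples}

\subsection{Discontinuous Galerkin discretization}

Let $A=-\Delta$ on a bounded convex polygon or polyhedron $\Omega$, let $X=L^2(\Omega)$, and let $\partial$ be the Dirichlet trace. We take the symmetric interior penalty method of degree $q\ge1$, with a large enough penalty, on shape-regular conforming simplicial meshes of largest diameter $h$. The cells are the elements. Then (H1) and (H2) hold, and for small $h$ so does (H3), with $Z=H^{q+1}(\Omega)$ and $\varepsilon_h=O(h^{q+1})$. This is the standard $L^2$ error estimate for the elliptic problem, which needs no quasi-uniformity \cite{ABCM}. In this subsection the constants also depend on $\Omega$, $q$, the penalty and the shape regularity.

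Let $\mathcal F$ consist of the elements of diameter less than some $h_c$, and let $h_{\min}$ be the smallest diameter. The inverse inequalities allow $\Lambda_c=O(h_c^{-2})$ and $\Lambda_f=O(h_{\min}^{-2})$. Condition (\ref{cfl}) therefore has the form $\tau\le ch_c$. For solutions in $C^{2k+2}([0,T],H^{q+1}(\Omega))$, Theorem \ref{thglob} gives
$$\|u(t_n)-u^n\|_{L^2(\Omega)}=O(\tau^{2k}+h^{q+1}),$$
uniformly in $h_{\min}$, with $O(1+\tau/h_{\min})$ local products per step.

Part (i) of Theorem \ref{thglob} only needs (H1) and (H2) for some inner product on $X_h$. It thus also applies to mass-lumped finite elements and to symmetric finite differences, with the nodes as cells. It applies as well to symmetric semidefinite discretizations of elasticity and of Maxwell's equations in second-order form.

\subsection{The method of order four}

For $k=2$, version (a) has $\lambda=3/(2\tau^2)$, and the patch consists of the fine cells and two further layers. When $f_h=0$, it reads
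$$
u^{n+1}=2u^n-u^{n-1}-\tau^2\widetilde Au^n+\frac{\tau^4}{12}\widetilde A^2u^n,\qquad
\widetilde A=A_h-\lambda^{-3}A_h^2L^3A_h^2.
$$
Each application of $L$ takes $s=\lceil(2+4\tau^2\Lambda_f/3)^{1/2}\rceil$ local leapfrog steps. The method is stable and of order four when $\tau^2\Lambda_c\le3\theta/2$. Versions (b) and (c) relax this to $\tau^2\Lambda_c\le12\,\theta$, where $12$ is the limit of the classical fourth-order method on the coarse cells alone.

\subsection{Scope of the results}

The results concern the methods of Section 4. They do not decide whether the high-order schemes of \cite{DG,GMM} converge uniformly, and they do not cover upwind discretizations, for which (H1) fails. The value of $J$ which the proof gives for version (b) is large, and we have not tried to optimize it. The analysis assumes exact arithmetic, and the powers of $S$ in (\ref{method}) may amplify rounding errors when $\Lambda_f/\Lambda_c$ is very large. We report no numerical experiments.

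\end{document}
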